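# The DK conjecture for the simple flops and flips between adjacent Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the local simple flop of Kanemitsu's type $A^G_{2m}$ induces a derived equivalence for every $m$. More generally, the flip with roof $\mathrm{Fl}(m,m+1;N)$ induces the predicted fully faithful functor for all $m$ and $N$. We deduce the same statements for global flips and flops with these centres. We also deduce that the Calabi–Yau pairs in $\mathrm{Gr}(m,2m+1)$ and $\mathrm{Gr}(m+1,2m+1)$, which are in general not birational, are derived equivalent, as conjectured by Kapustka and Rampazzo.

## 1. Introduction

We work over $\mathbb C$. Fix integers $2\le k\le n/2$ and a vector space $V$ of dimension $n-1$. Put
$$H_-=\mathrm{Gr}(k-1,V^*),\qquad H_+=\mathrm{Gr}(k,V^*),\qquad \mathrm{Fl}=\mathrm{Fl}(k-1,k;V^*).$$
Dualising $V$ exchanges $k$ and $n-k$, so the condition $k\le n/2$ is no loss. The direct images of $\mathcal O_{\mathrm{Fl}}(1,1)$ on $H_\pm$ are $\mathcal E_+=\mathcal U(2)$ and $\mathcal E_-=(V^*/\mathcal U)^\vee(2)$, where $\mathcal U$ is the tautological subbundle. Set
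$$X_\pm=\mathrm{Tot}(\mathcal E_\pm^\vee),\qquad R=\bigoplus_{i\ge0}H^0(\mathrm{Fl},\mathcal O(i,i)),\qquad f_\pm\colon X_\pm\to\operatorname{Spec}R .$$

Blowing up either zero section gives $\mathrm{Tot}\,\mathcal O_{\mathrm{Fl}}(-1,-1)$, on which $K_{X_+}-K_{X_-}$ is $n-2k$ times the exceptional divisor. For $n>2k$ the map $X_+\dashrightarrow X_-$ is a flip [LX2]. For $n=2k\geq 6$ it is the simple flop of type $A^G_{2k-2}$ [Kan], of dimension $k^2$.

The DK conjecture [BO, Kaw] predicts an embedding $D^b(X_-)\hookrightarrow D^b(X_+)$, which is an equivalence when $n=2k$. (Counterexamples to the embedding statement for general K-inequalities have recently been announced [CE].)

### Previous results

To my knowledge, the following cases were known.

* **$k=2$.** For $n=4$ this is a Mukai flop [Kaw, Na]. Leung and Xie [LX1] proved it for all $n$, and Rampazzo [R2] proved a relative version.
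* **$(k,n)=(3,6)$.** This is due to Morimura [Mo], following Kapustka–Rampazzo [KR1]. Donovan, Hara, Kapustka and Rampazzo [DHKR] gave a proof by tilting bundles that is compatible with $Rf_{\pm*}$.

A section $s$ of $\mathcal O_{\mathrm{Fl}}(1,1)$ gives sections of $\mathcal E_\pm$, with zero schemes $\Sigma_\pm\subset H_\pm$. For $n=2k\ge6$ and general $s$, these are non-birational Calabi–Yau manifolds of dimension $k(k-2)$ [R1]. Their derived equivalence was conjectured in [KR2] and known only for $k=3$ [KR1]. For $n>2k$, an embedding $D^b(\Sigma_-)\hookrightarrow D^b(\Sigma_+)$ was proposed in [FKMR] and proved there for $k=2$.

### New results

We settle these questions for all $k$ and $n$.

**Theorem A.** There is a fully faithful $R$-linear exact functor $\Phi\colon D^b(X_-)\to D^b(X_+)$ that has a right adjoint and satisfies $\Phi(\mathcal O)\cong\mathcal O$ and $Rf_{+*}\circ\Phi\cong Rf_{-*}$. If $n=2k$, it is an equivalence.

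**Theorem B.** If both $\Sigma_\pm$ have the expected codimension, there is a fully faithful functor $D^b(\Sigma_-)\to D^b(\Sigma_+)$. If $n=2k$, it is an equivalence.

**Theorem C.** Let $X'_\pm\to\bar X$ be projective morphisms from smooth varieties to a normal variety. Assume that they are isomorphisms away from a point $b\in\bar X$, and that their reduced fibres over $b$ are $H_\pm$. Assume that $\mathrm{Bl}_{H_+}X'_+\cong \mathrm{Bl}_{H_-}X'_-$ over $\bar X$, with exceptional divisor $\mathrm{Fl}$ and its two projections. Then there is a fully faithful functor $D^b(X'_-)\to D^b(X'_+)$. If $n=2k$, it is an equivalence.

We do not treat the other Dynkin types, or centres fibred over a base of positive dimension.

### Method

Our construction resembles Hara's proof for the flop of type $G_2^\dagger$ [Ha]. He corrects pulled-back Kapranov bundles by extensions. He then compares the endomorphism algebras on the two sides through a single *key bundle*, which comes from a larger homogeneous variety.

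Our larger variety is $Z=\mathrm{Gr}(k,n)$. Both $X_\pm$ are $\mathbb G_m$-quotients of the cone over $Z$ (compare the drums of [ORSW]). From Kapranov bundles on $Z$ we build, by iterated cones, a *key complex* on the blown-up cone. Its restrictions to $X_+$ and $X_-$ have the same dg endomorphism algebra. We do not need it to be tilting.

The main difficulty is to make the process of taking cones terminate. To do so we order the Kapranov bundles by the real parts of rotating sums of roots of unity.

Several ideas are borrowed. These sums are, up to scale, the eigenvalues of quantum multiplication by $c_1(Z)$, and their use is suggested by [GGI, KS]. Related mutations of Kapranov's collection appear in [F2]. Crepancy is deduced from a Lefschetz condition as in [Ku]. The combination of a weight truncation with local duality follows [O2, Ye], within the window approach of [Se].

## 2. Conventions and the cone

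We write $\operatorname{Hom}$ for the graded space of morphisms of all degrees. In an equivariant category these are the equivariant morphisms. The symbol $\langle\cdots\rangle$ denotes the triangulated subcategory generated, and $\mathcal C^\perp=\{M:\operatorname{Hom}(\mathcal C,M)=0\}$.

Consider a triangulated category with finite-dimensional $\operatorname{Hom}$. A family of exceptional objects $E_i$ with real *values* $v_i$ is **ordered** if:

* only finitely many values occur;
* $\operatorname{Hom}(E_i,E_j)=0$ whenever $i\ne j$ and $v_i\ge v_j$;
* for each object $M$, $\operatorname{Hom}(E_i,M)=0$ for almost all $i$.

Every subfamily of an ordered family is ordered.

**Lemma 2.1.** Given an ordered family, every $M$ lies in a unique triangle $M'\to M\to M''$ with $M'\in\langle E_i\rangle$ and $M''\in\langle E_i\rangle^\perp$. If $\operatorname{Hom}(E_i,M)=0$ whenever $v_i\ge u$, then $M'\in\langle E_i:v_i<u\rangle$.

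*Proof.* Take cones of evaluation maps, one value at a time, starting from the largest. ∎

Let $\mathbb V=V\oplus\mathbb Cz$, and let $\mathbb G_m$ act with weight $0$ on $V$ and weight $1$ on $z$. Let $Z$ be the Grassmannian of rank $k$ quotients $\mathbb V\otimes\mathcal O\to\mathcal Q$. Put $\mathcal D=D^b_{\mathbb G_m}(Z)$, and write $F\{j\}$ for the twist of $F$ by the character of weight $j$.

The fixed locus in $Z$ is $H_+\sqcup H_-$. Here $H_+$ is the zero locus of $z\colon\mathcal O\{1\}\to\mathcal Q$, and $\mathcal Q|_{H_+}$ has weight $0$. The weights of $\mathcal Q|_{H_-}$ are $(0,\dots,0,1)$. The two complements are vector bundles:
$$Z\setminus H_-=\operatorname{Spec}_{H_+}\operatorname{Sym}\big(\mathcal U\{1\}\big),\qquad Z\setminus H_+=\operatorname{Spec}_{H_-}\operatorname{Sym}\big((V^*/\mathcal U)^\vee\{-1\}\big).\tag{2.1}$$
On them, $\mathcal O_Z(1)$ is the pullback of $\mathcal O_{H_+}(1)$ and of $\mathcal O_{H_-}(1)\{1\}$, respectively.

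Let $S=\bigoplus_dH^0(Z,\mathcal O(d))$ and $Y=\operatorname{Spec}S$. The ring $S$ is bigraded by $\gamma=(j,d)$, where $j$ is the weight, so $T=\mathbb G_m^2$ acts on $Y$. Define the **height** by
$$\operatorname{ht}(j,d)=2j-d,$$
and let $\Gamma\cong\mathbb G_m\subset T$ be the subgroup that induces the grading by height.

The Plücker coordinates $\Lambda^{k-1}V\wedge z$ have height $1$ and cut out the cone $Y_+$ over $H_+$. The remaining coordinates $\Lambda^kV$ have height $-1$ and cut out the cone $Y_-$ over $H_-$. Thus $\Gamma$ acts freely on $U_\pm=Y\setminus Y_\mp$. Taking height zero parts and using (2.1) gives
$$U_\pm/\Gamma=X_\pm,\qquad S^\Gamma=R .$$
Explicitly, a point of $Y$ is a decomposable vector $\alpha+\beta\wedge z^*$, and its image in the cone over $\mathrm{Fl}$ is $\alpha\otimes\beta$. The group $T/\Gamma$ scales the fibres of $X_\pm\to H_\pm$.

The ring $S$ is normal and Gorenstein. Since $\omega_Z=\mathcal O(-n)\{k\}$, its canonical module is generated in degree $(k,n)$. Hence
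$$\omega_S\text{ is free on a generator of height }2k-n\le0.\tag{2.2}$$

## 3. A rotating exceptional collection on $Z$

### 3.1. Kapranov bundles

The letters $I,J,L$ denote $k$-element subsets of $\mathbb Z/n$. For $p\in\mathbb Z$, identify $\mathbb Z/n$ with the **frame** $W_p=\{-p,\dots,-p+n-1\}$, whose elements we call *sites*. If $I$ has representatives $a_1>\dots>a_k$ in $W_p$, put
$$K_I^p=\mathbb S^\lambda\mathcal Q,\qquad\lambda_i=a_i-k+i,$$
where $\mathbb S^\lambda$ is the Schur functor. Write $I\le_pJ$ if $a_i(I)\le a_i(J)$ for all $i$. Let $e_p$ be the residue of $-p-1$. It is the last site of $W_p$ and the first site of $W_{p+1}$.

We use two published facts.

**(K1)** [Kap] For each $p$, the $K^p_I$ form a full strong exceptional collection in $D^b(Z)$. The space $[I,J]$ of all bundle maps $K_I^p\to K_J^p$ vanishes unless $I\le_pJ$. It is a polynomial representation of $GL(\mathbb V)$, so its weights are nonnegative.

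**(K2)** (Staircase complexes [F1, DS].) If $e_p\notin I$, then $K_I^p=K_I^{p+1}$. If $e_p\in I$, there is a $GL(\mathbb V)$-equivariant exact sequence
$$0\to \det\mathbb V\otimes K_I^{p+1}\to C_{n-k}\to\dots\to C_1\to K_I^p\to0 .$$
Each $C_i$ has the form $\Lambda^{c}\mathbb V\otimes K^p_L$, with $L=(I\setminus\{e_p\})\cup\{b\}$ for some $b\notin I$.

Note that $\det\mathbb V$ has weight $1$, and that $\Lambda^c\mathbb V$ has weights in $\{0,1\}$.

### 3.2. Standard objects

For a function $\psi\colon\mathbb Z/n\to\mathbb R$, put $\psi(I)=\sum_{a\in I}\psi(a)$. Let $\Delta_J=\Delta_J^{p,\psi}\in\mathcal D$ be the bar complex with $K_J^p$ in degree $0$ and
$$\bigoplus_{\substack{L_r<_p\dots<_pL_1<_pJ\\ \psi(L_i)>\psi(J)\ \text{for all }i}}K^p_{L_r}\otimes[L_r,L_{r-1}]\otimes\dots\otimes[L_1,J]\tag{3.1}$$
in degree $-r$. Its differential is the alternating sum of evaluation and compositions.

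If $\psi(L)>\psi(J)$, the usual contracting homotopy gives $\mathrm{RHom}_Z(K^p_L,\Delta_J)=0$. Thus $\Delta_J$ is the projection of $K_J^p$ to the right orthogonal of
$$\langle K_L^p\{j\}:\psi(L)>\psi(J),\ j\in\mathbb Z\rangle.\tag{3.2}$$

**Lemma 3.1.** Suppose that $\psi$ attains its minimum only at $e_p$. Then $\Delta_J^{p,\psi}\cong\Delta_J^{p+1,\psi}$ if $e_p\notin J$, and $\Delta_J^{p,\psi}\cong\Delta_J^{p+1,\psi}\{1\}[n-k]$ if $e_p\in J$.

*Proof.* The middle terms in (K2) belong to both frames and satisfy $\psi(L)>\psi(I)$. So (3.2) is the same for $p$ and $p+1$. Now project the sequence (K2) for $J$. ∎

Call $\psi$ **unimodal** on $W_p$ if it is injective and, along $W_p$, first increases and then decreases.

**Lemma 3.2.** Let $\psi$ be unimodal on $W_p$. If $I\ne J$ and $\psi(I)=\psi(J)$, then $\mathrm{RHom}_Z(K_I^p,\Delta_J)=0$.

*Proof.* Put $H=\mathrm{RHom}_Z(K_I^p,\Delta_J)=\mathrm{RHom}_Z(\Delta_I,\Delta_J)$. By (3.1), $H=0$ unless $I<_pJ$, so assume $I<_pJ$.

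Let $a<b$ be the first and last sites of the symmetric difference of $I$ and $J$. Then $a\in I$ and $b\in J$. Only chains between $I$ and $J$ contribute to $H$, and all their members agree with $J$ outside $[a,b]$. So $H$ does not change if we alter $\psi$ arbitrarily outside $[a,b]$.

By unimodality, the minimum of $\psi$ on $[a,b]$ is attained at exactly one point, which is $a$ or $b$. Suppose it is $b$.

If $b$ is not the last site, lower $\psi$ at the last site until it is the unique minimum, and pass to the next frame. By Lemma 3.1 this does not affect whether $H$ vanishes. The arc $[a,b]$ is still an interval of the new frame, so we may repeat until $b$ is the last site.

Now raise $\psi$ outside $[a,b]$ so that $b$ is the unique minimum, and pass to the next frame once more. Its first site lies in $J\setminus I$. Hence $I\not\le J$ in this frame, and $H=0$.

If the minimum is at $a$, move the frame in the other direction. At the end the last site lies in $I\setminus J$, and again $I\not\le J$. ∎

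So for unimodal $\psi$, the objects $\Delta_J\{j\}$ with values $\psi(J)$ form an ordered family, and they generate $\mathcal D$.

Lemma 3.2 also shows that $\Delta_J^{p,\psi}$ has the defining property of $\Delta_J^{p,\psi'}$ for all $\psi'$ near $\psi$. It therefore depends only on the **chamber** of $\psi$, meaning the convex set of functions whose values are in the same order.

**Lemma 3.3.** Consider two unimodal chambers separated only by the wall $\psi(a)=\psi(b)$, where $a<b$ in $W_p$. Write $\Delta^-$ for the objects on the side $\psi(a)<\psi(b)$, and $\Delta^+$ for those on the other side. Then $\Delta_J^-\cong\Delta_J^+$ unless $b\in J$ and $a\notin J$. In that case put $J'=(J\setminus\{b\})\cup\{a\}$. There is a map $\Delta_J^-\to\Delta_J^+$ whose cone is a sum of shifts of objects $\Delta^\pm_{J'}\{j\}$ with $j\ge0$.

*Proof.* Compute (3.1) on the two sides of a generic point of the wall. At that point, distinct subsets have equal value only if they differ by exchanging $a$ and $b$. So the set of permitted $L<_pJ$ changes only in the stated case, where it gains $J'$.

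In that case $\Delta_J^-$ is a subcomplex of $\Delta_J^+$. The quotient consists of the chains through $J'$. It equals $\Delta_{J'}$ tensored with a complex built from tensor products of the spaces $[L,L']$, and these have nonnegative weights. ∎

### 3.3. Rotation

Fix $\varepsilon\in(0,\tfrac14)$ and put
$$\psi_t(a)=-\cos\frac{2\pi(a+t+\varepsilon)}n .$$
Let $\Xi$ be the set of pairs $x=(I,j)$ with $j\in\mathbb Z$. For $x\in\Xi$ put $v_x(t)=\psi_t(I)$. This function is either identically zero or a sinusoid of period $n$ and mean zero. Choose $\varepsilon$ so that no nonzero $v_x$ vanishes at a point of $\frac14\mathbb Z$.

Define integers $j_x(p)$ and $h_x(p)$, for $p\in\mathbb Z$, by
$$j_x(0)=j,\qquad j_x(p+1)-j_x(p)=\begin{cases}1&e_p\in I,\\0&e_p\notin I,\end{cases}\qquad h_x(p)=2j_x(p)-p .$$
Then
$$h_x(p+n)=h_x(p)+2k-n\le h_x(p).\tag{3.3}$$

For $t\in\frac14\mathbb Z\cap[p,p+1]$, the function $\psi_t$ is unimodal on $W_p$. Put
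$$E_x(t)=\Delta_I^{p,\psi_t}\{j_x(p)\}.$$
At an integer $t$ there are two choices of $p$. They agree up to shift by Lemma 3.1, because $\psi_{p+1}$ has its unique minimum at $e_p$. Shifts will not matter. Finally put
$$\mathcal P(p,j)=\langle K_I^p\{i\}:\text{all }I,\ i\ge j\rangle,\qquad\mathcal P_p=\mathcal P(p,\lceil p/2\rceil).$$

Let $p\le t<t'\le p+1$ with $t,t'\in\frac14\mathbb Z$. We say that $y$ **overtakes** $x$ on $[t,t']$ if
$$v_y(t)<v_x(t),\qquad v_y(t')>v_x(t'),\qquad h_y(p)\ge h_x(p).$$
This relation is transitive. A subset $\Omega\subset\Xi$ is **closed** on $[t,t']$ if it contains every $y$ that overtakes one of its elements.

**Proposition 3.4.**

* **(E1)** For each $t\in\frac14\mathbb Z$, the $E_x(t)$ with values $v_x(t)$ form an ordered family generating $\mathcal D$.
* **(E2)** If $\Omega$ is closed on $[t,t']$, then $\langle E_x(t):x\in\Omega\rangle=\langle E_x(t'):x\in\Omega\rangle$.
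* **(E3)** $\mathcal P_p=\langle E_x(t):h_x(p)\ge0\rangle$ for $t=p$ and for $t=p+1$.
* **(E4)** For each $\gamma=(j,d)$ there is a permutation $x\mapsto x'$ of $\Xi$ such that $E_x(t)(-d)\{j\}\cong E_{x'}(t+d)$ up to shift, $v_{x'}(t+d)=v_x(t)$, and $h_{x'}(p+d)=h_x(p)+\operatorname{ht}\gamma$.

*Proof.* (E1) was shown above. (E3) holds because (3.1) is unitriangular and its multiplicity spaces have nonnegative weights. (E4) follows from $K_I^p(-d)=K_{I-d}^{p+d}$.

For (E2), join generic points of the chambers of $\psi_t$ and $\psi_{t'}$ by a segment. The maxima of the two endpoints are at equal or adjacent sites, so every chamber the segment meets is unimodal. The segment crosses, one at a time, exactly the walls that separate $\psi_t$ from $\psi_{t'}$.

For sites $a<b$ of $W_p$ and $s\in[p,p+1]$,
$$\psi_s(a)-\psi_s(b)=-2\sin\frac{\pi(a+b+2s+2\varepsilon)}n\,\sin\frac{\pi(b-a)}n,\qquad 0<a+b+2s+2\varepsilon<2n .$$
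This can change sign only from negative to positive. So at each wall crossed, the objects $\Delta_{J'}\{j_x(p)+j\}$, $j\geq0$, supplied by Lemma 3.3 are indexed by elements that overtake $x$. The subcategory indexed by $\Omega$ is therefore unchanged at every wall. ∎

### 3.4. Two further properties

Let $\mathcal S(j)\subset\mathcal D$ be generated by the coherent sheaves on $H_+$ of weight $j$. Put $\mathcal S_p=\langle\mathcal S(j):2j<p\rangle$ and $\mathcal T_p=\langle\mathcal S_p,\mathcal P_p\rangle$.

**Lemma 3.5.** We have $\operatorname{Hom}(\mathcal P_q,\mathcal S_p)=0$ for $q\ge p$. Moreover $\mathcal T_p\subset\mathcal T_{p+1}$ and $\bigcup_p\mathcal T_p=\mathcal D$.

*Proof.* The first claim holds because $K_I^q\{i\}|_{H_+}$ has weight $i$.

By (K2), $\mathcal P(p,j)$ lies in the subcategory generated by $\mathcal P(p+1,j+1)$ and the $K^p_I\{j\}$ with $e_p\notin I$. For such $I$, the Koszul complex of $z$ resolves $K_I^p\{j\}|_{H_+}$ by the bundles $K_I^p\otimes\Lambda^i\mathcal Q^\vee\{j+i\}$. By Pieri's rule, tensoring with $\Lambda^i\mathcal Q^\vee$ lowers each site by at most one. So the terms with $i\ge1$ lie in $\mathcal P(p+1,j+1)$. We obtain
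$$\mathcal P(p,j)\subset\mathcal P(p+1,j),\qquad\mathcal P(p,j)\subset\langle\mathcal S(j),\mathcal P(p+1,j+1)\rangle .$$
The first inclusion gives $\mathcal T_p\subset\mathcal T_{p+1}$ for odd $p$, and the second gives it for even $p$. Iterating the second gives $\mathcal P(0,-i)\subset\mathcal T_{2i}$ for $i\ge0$. The categories $\mathcal P(0,-i)$ exhaust $\mathcal D$ by (K1). ∎

Say that $x$ **rises at $p$** if $v_x(p+1)>v_x(p)$. We have
$$v_x(p+1)-v_x(p)=2\sin(\pi/n)\;v_x\!\left(p+\tfrac12+\tfrac n4\right).\tag{3.4}$$
In particular $v_x(p+1)=v_x(p)$ only if $v_x\equiv0$. The indices rising at $p$ form a closed set on $[p,p+1]$. Put
$$\mathcal R_p=\langle E_x(p):x\text{ rises at }p\rangle=\langle E_x(p+1):x\text{ rises at }p\rangle,\qquad\mathcal G_p=\mathcal R_p\cap\mathcal R_{p-1}^\perp .$$
By (E4), $\mathcal G_p(-d)\{j\}=\mathcal G_{p+d}$.

**Lemma 3.6 (Lefschetz property).** $\operatorname{Hom}(\mathcal G_p,\mathcal G_{p+d})=0$ for $0<d<n$.

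*Proof.* For $s\in\frac14\mathbb Z$ put $\mathcal D^+_s=\langle E_x(s):v_x(s)>0\rangle$.

If $y$ overtakes $x$ on $[t,t+\frac14]$, then the sinusoid $v_y-v_x$ is positive on $[t+\frac14,t+\frac n2]$. So $\{x:v_x(s)>0\}$ is closed on $[t,t+\frac14]$ for $s$ in that range. Applying (E2) repeatedly gives
$$\mathcal D_s^+=\langle E_x(t):v_x(s)>0\rangle\qquad\text{for all }t\in\tfrac14\mathbb Z\cap[s-\tfrac n2,s].\tag{3.5}$$
In particular $\mathcal D^+_{r+n/2}=\langle E_x(r):v_x(r)<0\rangle$. Hence $\operatorname{Hom}(\mathcal D_r^+,\mathcal D^+_{r+n/2})=0$ by (E1).

Now let $s=p+\frac12+\frac n4$ and $t=s-1$. By (3.4) and (3.5), $\mathcal R_p=\mathcal D_s^+$ and $\mathcal R_{p-1}=\mathcal D_t^+$. The projection to $\mathcal R_{p-1}^\perp$ kills $E_x(t)$ if $v_x(t)>0$ and fixes it otherwise. Hence
$$\mathcal G_p\subset\langle E_x(t):v_x(t)<0<v_x(t+1)\rangle .$$
These $v_x$ are positive on $[t+1,t+\frac n2]$. By (3.5), $\mathcal G_p\subset\mathcal D_r^+$ for $s\le r\le s-1+\frac n2$.

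Take $r=s+\frac{d-1}2$. Then $\mathcal G_p\subset\mathcal D_r^+$, and the same statement for $p+d$ gives $\mathcal G_{p+d}\subset\mathcal D^+_{r+n/2}$. ∎

## 4. A weight truncation on the blown-up cone

Let $\pi\colon\widehat Y=\mathrm{Tot}\,\mathcal O_Z(-1)\to Y$ be the blow-up of the vertex, with exceptional divisor $D$ and projection $\rho\colon\widehat Y\to Z$. We regard $U_\pm$ as open subsets of $\widehat Y$. Put $\mathcal F=D^b_T(\widehat Y)$.

For $F\in\mathcal D$ define
$$P_pF=\rho^*F\otimes\mathcal O(-pD),\qquad\sigma_pF=\operatorname{Cone}(P_pF\to P_{p-1}F).$$
For $M\in\mathcal F$, let $M_p\in\mathcal D$ be the part of $\rho_*(M(pD))$ of degree $d=0$. Put $\operatorname{gr}_pM=\operatorname{Cone}(M_{p-1}\to M_p)$. This is the Rees description of $\mathcal F$ by filtered objects of $\mathcal D$.

The object $(P_qF)_p$ equals $F$ for $p\ge q$ and is zero otherwise. The object $\sigma_qF$ is supported on $D$, and its only nonzero component is $(\sigma_qF)_{q-1}=F$. Adjunction gives
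$$\operatorname{Hom}(P_pF,M)=\operatorname{Hom}(F,M_p),\qquad\operatorname{Hom}(\sigma_pF,M)=\operatorname{Hom}(F,\operatorname{gr}_pM)[-1].\tag{4.1}$$
Almost all $\operatorname{gr}_pM$ vanish, and $M$ is an iterated extension of the objects $P_p(\operatorname{gr}_pM)$. Twisting by a character $\gamma=(j,d)$ of $T$ gives
$$P_pF\otimes\gamma=P_{p+d}\big(F(-d)\{j\}\big).\tag{4.2}$$

Define subsets of $\Xi$ by
$$\Xi_0=\{x:v_x\equiv0\text{ and }h_x(q)\ge0\text{ for all }q\},$$
$$B_p=\{x:x\text{ rises at }p\}\cup\Xi_0,\qquad A_p=\{x\in B_p:h_x(p)\ge0\}.$$
An index that overtakes an element of $B_p$ on $[p,p+1]$ rises at $p$. So $A_p$ and $B_p$ are closed on $[p,p+1]$. They define subcategories $\mathcal A_p\subset\mathcal B_p$ of $\mathcal D$, each generated by the corresponding $E_x(p)$, or equally by the corresponding $E_x(p+1)$. Note that $\mathcal A_p\subset\mathcal P_p$.

Write $\sigma_{x,p}=\sigma_pE_x(p)$, and put
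$$\mathcal L_0=\langle P_p\mathcal A_p:p\in\mathbb Z\rangle,\qquad\mathcal L=\langle\mathcal L_0,\ \sigma_{x,p}:p\in\mathbb Z,\ x\in B_{p-1}\cap B_p\rangle .$$
Checking on generators, with (E4) and (4.2), we find
$$\operatorname{gr}_p\mathcal L\subset\mathcal B_p,\qquad\mathcal L\otimes\gamma\subset\mathcal L\quad\text{if }\operatorname{ht}\gamma\ge0.\tag{4.3}$$

The following is the central step of the paper.

**Proposition 4.1.** Every $M\in\mathcal F$ lies in a triangle $M'\to M\to M''$ with $M'\in\mathcal L$, $M''\in\mathcal L^\perp$ and $M''|_{U_-}=0$.

Let $\mathcal N$ consist of the objects of $\mathcal L_0^\perp$ that vanish on $U_-$. By (4.1) and Lemma 3.5,
$$\sigma_p(\mathcal A_{p-1}^\perp)\subset\mathcal N,\qquad P_p\mathcal S_p\subset\mathcal N.\tag{4.4}$$
For $u\in\mathbb R$ put
$$\mathcal L_0^{<u}=\langle P_qE_y(q):q\in\mathbb Z,\ y\in A_q,\ v_y(q)<u\rangle,\qquad\mathcal F^{<u}=\langle\mathcal N,\mathcal L_0^{<u}\rangle,$$
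and define $\mathcal F^{\le u}$ in the same way. By semiorthogonality, every $M\in\mathcal F^{<u}$ lies in a triangle $M'\to M\to M''$ with $M'\in\mathcal L_0^{<u}$ and $M''\in\mathcal N$.

**Lemma 4.2.** Let $x\in\Xi$, $p\in\mathbb Z$ and $u=v_x(p)$.

* **(a)** If $h_x(p-1)\ge0>h_x(p)$, then $P_pE_x(p)\in\mathcal F^{<u}$.
* **(b)** If $x\notin A_{p-1}$, then $\sigma_{x,p}\in\mathcal F^{<u}$.
* **(c)** If $h_x(p)\ge0$, then $P_pE_x(p)\in\mathcal F^{\le u}$.

*Proof.* The numbers $v_x(p)$ form a finite set. We use induction on $u$. For each value we prove (a), then (b), then (c), for all pairs $(x,p)$ with that value.

(a) By (E3) and Lemma 3.5, $E_x(p)\in\mathcal P_{p-1}\subset\mathcal T_p$. So there is a triangle $G\to E_x(p)\to F$ with $G\in\mathcal P_p$ and $F\in\mathcal S_p\subset\mathcal P_p^\perp$. Since $h_x(p)<0$, Lemma 2.1 gives
$$G\in\langle E_y(p):h_y(p)\ge0,\ v_y(p)<u\rangle .$$
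Thus $P_pG\in\mathcal F^{<u}$ by induction, and $P_pF\in\mathcal N$ by (4.4).

(b) Lemma 2.1 gives a triangle $G\to E_x(p)\to F$ with $F\in\mathcal A_{p-1}^\perp$ and
$$G\in\langle E_y(p):y\in A_{p-1},\ v_y(p)<u\rangle .$$
We have $\sigma_pF\in\mathcal N$ by (4.4). So it suffices to show, for each such $y$, that $P_pE_y(p)$ and $P_{p-1}E_y(p)$ lie in $\mathcal F^{<u}$.

The first does by induction, using (a) or (c), because $h_y(p-1)\ge0$. For the second, (E2) shows that $E_y(p)$ is generated by the objects $E_{y'}(p-1)$, where $y'=y$ or $y'$ overtakes $y$ on $[p-1,p]$. All these $y'$ lie in $A_{p-1}$, and
$$v_{y'}(p-1)\le v_y(p-1)\le v_y(p)<u .$$
Hence $P_{p-1}E_y(p)\in\mathcal L_0^{<u}$.

(c) This is clear if $x\in A_p$. Otherwise $x\notin B_p$, so $v_x(p+1)\le u$.

Let $\Omega$ be the set of indices overtaking $x$ on $[p,p+1]$. Both $\Omega$ and $\Omega\cup\{x\}$ are closed, so
$$E_x(p)\in\langle E_x(p+1),\ E_y(p):y\in\Omega\rangle .$$
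For $y\in\Omega$ we have $h_y(p)\ge0$ and $v_y(p)<u$, so $P_pE_y(p)\in\mathcal F^{<u}$ by induction. In the triangle
$$P_{p+1}E_x(p+1)\to P_pE_x(p+1)\to\sigma_{x,p+1},$$
the last term lies in $\mathcal F^{<u}$ by (b).

It remains to show that $P_{p+1}E_x(p+1)\in\mathcal F^{\le u}$. If $h_x(p+1)<0$, this follows from (a). If $h_x(p+1)\ge0$ and $v_x(p+1)<u$, it follows by induction. In the remaining case $v_x\equiv0$ and $x\notin\Xi_0$, and we repeat the argument with $p+1$ in place of $p$. The repetition stops, because (3.3) shows that $h_x(q)<0$ for some $q>p$. ∎

*Proof of Proposition 4.1.*

**Step 1: $\mathcal F=\langle\mathcal N,\mathcal L_0\rangle$.** Call the right side $\mathcal F'$. By Lemma 3.5 it suffices to prove $P_p\mathcal T_q\subset\mathcal F'$ for $p\le q$. We use descending induction on $p$.

For $p=q$, use Lemma 4.2(c), (E3) and (4.4). For $p<q$ and $F\in\mathcal T_q$, take a triangle $G\to F\to F'$ with $G\in\mathcal A_p$ and $F'\in\mathcal A_p^\perp$. Then $F'\in\mathcal T_q$, because $\mathcal A_p\subset\mathcal T_q$. Now $P_pG\in\mathcal L_0$ and $\sigma_{p+1}F'\in\mathcal N$, while $P_{p+1}F'\in\mathcal F'$ by induction. Hence $P_pF\in\mathcal F'$.

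Let $\Pi\colon\mathcal F\to\mathcal N$ be the resulting projection. It is left adjoint to the inclusion.

**Step 2: adding the $\sigma_{x,p}$.** If $x\in A_{p-1}\cap A_p$, then $\sigma_{x,p}\in\mathcal L_0$. Consider the other pairs $(x,p)$ with $x\in B_{p-1}\cap B_p$. For these, $x\notin\Xi_0$, so $x$ rises at $p-1$. We claim that the objects $\Pi\sigma_{x,p}$, with values $v_x(p)$, form an ordered family in $\mathcal N$.

For $N\in\mathcal N$ we have
$$\operatorname{Hom}(\Pi\sigma_{y,q},N)=\operatorname{Hom}(\sigma_{y,q},N)=\operatorname{Hom}(E_y(q),\operatorname{gr}_qN)[-1],$$
which vanishes for almost all $(y,q)$.

Now suppose $v_y(q)\ge u=v_x(p)$. We must show that $\operatorname{Hom}(\sigma_{y,q},\Pi\sigma_{x,p})$ is $\mathbb C$ if $(y,q)=(x,p)$, and zero otherwise. By (4.1) and (E1),
$$\operatorname{Hom}(\sigma_{y,q},\mathcal L_0^{<u})=0.\tag{4.5}$$

*Case $x\notin A_{p-1}$.* By Lemma 4.2(b) and (4.5), the space in question is $\operatorname{Hom}(\sigma_{y,q},\sigma_{x,p})$. It vanishes unless $q\in\{p-1,p\}$.

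For $q=p$ it equals $\operatorname{Hom}(E_y(p),E_x(p))$, which has the required form by (E1). For $q=p-1$ it equals $\operatorname{Hom}(E_y(p-1),E_x(p))[-1]$. By (E2), $E_x(p)$ is generated by objects $E_{x'}(p-1)$ with $v_{x'}(p-1)\le v_x(p-1)<u$. So this space vanishes by (E1).

*Case $x\in A_{p-1}\setminus A_p$.* Here $P_{p-1}E_x(p)\in\mathcal L_0$, so $\Pi\sigma_{x,p}=\Pi P_pE_x(p)[1]$. By Lemma 4.2(a) and (4.5), the space in question is $\operatorname{Hom}(\sigma_{y,q},P_pE_x(p)[1])$. This is zero for $q\ne p$, and equals $\operatorname{Hom}(E_y(p),E_x(p))$ for $q=p$.

This proves the claim. Apply Lemma 2.1 to $\Pi M$, and let $M''\in\mathcal N$ be its component orthogonal to this family. Then $M''\in\mathcal L^\perp$, and the fibre of $M\to\Pi M\to M''$ lies in $\mathcal L$. ∎

## 5. The key complex

Consider the following condition on an object $M\in\mathcal F$:
$$\operatorname{Hom}(N,M)\to\operatorname{Hom}(N|_{U_-},M|_{U_-})\ \text{ is bijective for all }N\in\mathcal L.\tag{$*$}$$
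Let $\mathcal W$ consist of the objects of $\mathcal L$ that satisfy $(*)$. We first show that morphisms in $\mathcal W$ can also be computed on $U_+$. We then show that $\mathcal W$ has enough objects.

For $M,N\in\mathcal F$ put $C(M,N)=R\Gamma(\widehat Y,M^\vee\otimes N)$. This is a complex of bigraded $S$-modules with bounded, finitely generated cohomology. Its part of degree $\gamma$ computes $\operatorname{Hom}(M\otimes\gamma,N)$.

**Lemma 5.1.** If $M\in\mathcal W$, then $\operatorname{gr}_pM\in\mathcal G_p$ for all $p$. For $M,N\in\mathcal W$,
$$\mathrm{RHom}_S(C(N,M),S)\cong C(M,N).$$

*Proof.* Let $\mathcal C=\langle E_y(p):y\in B_{p-1}\cap B_p\rangle$. The objects $\sigma_{y,p}$ vanish on $U_-$. So $(*)$, (4.1) and (4.3) give $\operatorname{gr}_pM\in\mathcal B_p\cap\mathcal C^\perp$. This category is generated by the projections $E'_x$ to $\mathcal C^\perp$ of the $E_x(p)$ with $x\in B_p\setminus B_{p-1}$.

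We use the identity $v_x(p-1)+v_x(p+1)=2\cos(2\pi/n)\,v_x(p)$. It shows that a strict local minimum of the sequence $(v_x(p))_p$ is negative, and a strict local maximum is positive.

For $x\in B_p\setminus B_{p-1}$ we therefore have $v_x(p)<0$. By Lemma 2.1,
$$E'_x\in\langle E_y(p):y\in B_p,\ v_y(p)<0\rangle\subset\mathcal R_p .$$
If $y$ rises at $p-1$, then either $y\in B_{p-1}\cap B_p$ or $v_y(p)>0$. In both cases $\operatorname{Hom}(E_y(p),E_x')=0$. Hence $E'_x\in\mathcal G_p$, which proves the first claim.

Since $Z$ has index $n$, we have $\omega_{\widehat Y/Y}=\mathcal O((n-1)D)$. Grothendieck duality gives
$$\mathrm{RHom}_S(C(N,M),S)\cong C\big(M,N((n-1)D)\big).$$
We must show that the natural map from $C(M,N)$ to the right side is a quasi-isomorphism in each degree $\gamma$. The condition $\operatorname{gr}_p\in\mathcal G_p$ is preserved by all character twists. So it suffices to check that
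$$\operatorname{Hom}(P_pG,P_qF)\to\operatorname{Hom}(P_pG,P_{q-n+1}F)$$
is bijective for $G\in\mathcal G_p$ and $F\in\mathcal G_q$. By (4.1) this is automatic unless $0<q-p<n$. In that range the source is zero, and the target is $\operatorname{Hom}(G,F)$, which vanishes by Lemma 3.6. ∎

Write $(-)^*$ for the bigraded $\mathbb C$-linear dual. The next lemma is a form of the duality in [Ye].

**Lemma 5.2.** For a bounded complex $C$ of finitely generated bigraded $S$-modules,
$$R\Gamma_{Y_+}(C)^*\cong R\Gamma_{Y_-}\mathrm{RHom}_S(C,\omega_S)[\dim Y].$$

*Proof.* Put $Q=R\Gamma_{Y_+}(S)^*$. The modules $H^i_{Y_+}(S)$ vanish for $i\le1$, since $S$ is normal and $Y_+$ has codimension $k\ge2$. For $i\ge2$, the part of height $h$ is $H^{i-1}(X_-,\mathcal O(h))$. This vanishes for $h\gg0$ by Serre vanishing.

So the cohomology of $Q$ vanishes in very negative heights. The ideal of $Y_-$ is generated in height $-1$, and therefore acts locally nilpotently on it. Thus $R\Gamma_{Y_-}Q=Q$.

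Since $Y_+\cap Y_-=\{0\}$, the map $R\Gamma_{\{0\}}(S)\to R\Gamma_{Y_+}(S)$ becomes an isomorphism after tensoring with the Koszul complex on generators of the ideal of $Y_-$. The same then holds for its dual. By local duality, that dual is a map $Q\to\omega_S[\dim Y]$. Hence
$$Q=R\Gamma_{Y_-}Q\cong R\Gamma_{Y_-}\omega_S[\dim Y].$$

Finally, $R\Gamma_{Y_+}(C)^*=\mathrm{RHom}_S(C,Q)$. The functor $\mathrm{RHom}_S(C,-)$ commutes with $R\Gamma_{Y_-}$ on bounded complexes. ∎

For $M\in\mathcal F$, let $M_\pm\in D^b(X_\pm)$ be the descent of $M|_{U_\pm}$.

**Proposition 5.3.** For $M,N\in\mathcal W$, both restriction maps
$$C(M,N)^\Gamma\to\mathrm{RHom}_{X_\pm}(M_\pm,N_\pm)$$
are quasi-isomorphisms.

*Proof.* The fibre of the map for $X_\pm$ is the height zero part of $R\Gamma_{Y_\mp}C(M,N)$.

If $\operatorname{ht}\gamma\ge0$, then $M\otimes\gamma\in\mathcal L$ by (4.3). So $(*)$ for $N$ shows that $R\Gamma_{Y_+}C(M,N)$ vanishes in all heights $\ge0$. This proves the claim for $X_-$.

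The same vanishing holds for $C(N,M)$. By Lemmas 5.1 and 5.2, $R\Gamma_{Y_-}\big(C(M,N)\otimes_S\omega_S\big)$ vanishes in all heights $\le0$. By (2.2), $R\Gamma_{Y_-}C(M,N)$ vanishes in all heights $\le n-2k$. This includes height zero. ∎

**Lemma 5.4.** Let $a=\lfloor k/2\rfloor$ and $F=\mathcal O_Z(-a)\{a\}$. Then $P_0F\in\mathcal L$, and $P_0(F\{-i\})$ satisfies $(*)$ for every $i\ge0$.

*Proof.* The unique subset minimising $\psi_0$ is $I_0=\{-a,\dots,k-1-a\}$. Put $x_0=(I_0,0)$.

In a given frame, $\Delta^{p,\psi}_{I_0}$ is the same for all $\psi$ that have $I_0$ as their unique minimising subset. Choose such functions with unique minimum at $-1,\dots,-a$ in turn, and apply Lemma 3.1. Up to shift, this gives
$$E_{x_0}(0)\cong\Delta_{I_0}^{a,\psi}\{a\}=K^a_{I_0}\{a\}=F,$$
because $I_0$ consists of the first $k$ sites of $W_a$.

Minimality also gives $v_{x_0}(\pm1)=\psi_0(I_0\pm1)>v_{x_0}(0)$. So $x_0\in A_0$, and hence $P_0F\in\mathcal L$. It also follows that no index $(I_0,j)$ lies in $B_{-1}$. By (4.1) and (E1), $\operatorname{Hom}(\sigma_{x,p},P_0(F\{-i\}))=0$ for all the generators $\sigma_{x,p}$ of $\mathcal L$. This is $(*)$ for these generators.

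Since $\mathcal A_q\subset\mathcal P_q$, it remains to check $(*)$ against $P_qG$, where $G=K_I^q\{j\}$ and $2j\ge q$. Put $\mathcal V=G^\vee\otimes F\{-i\}$. The target of the map in $(*)$ is $H^\bullet(Z\setminus H_+,\mathcal V)^{\mathbb G_m}$.

*Case $q\ge0$.* The source is $H^\bullet(Z,\mathcal V)^{\mathbb G_m}$. The weight of $\mathcal V|_{H_+}$ is $a-i-j<k$. The normal bundle $\nu$ of $H_+$ has rank $k$ and weight $-1$. The local cohomology sheaf of $\mathcal V$ along $H_+$ is filtered by the bundles $\mathcal V\otimes\det\nu\otimes\operatorname{Sym}^l\nu$, which all have negative weight. So restriction is bijective on invariants.

*Case $q<0$.* The source is zero. The weights of $G|_{H_-}$ are at least $j-q\ge-q/2>0$, and $F|_{H_-}$ has weight $0$. So $\mathcal V|_{H_-}$ has negative weights. By (2.1), so does $H^\bullet(Z\setminus H_+,\mathcal V)$, and the target is zero. ∎

### Proof of Theorem A

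Let $N_i\in\mathcal L$ be the component of $P_0(F\{-i\})$ given by Proposition 4.1. The cone of $N_i\to P_0(F\{-i\})$ lies in $\mathcal L^\perp$ and vanishes on $U_-$, so it satisfies $(*)$. Hence $N_i\in\mathcal W$ by Lemma 5.4. Moreover $N_0=P_0F$ is a line bundle. Define the **key complex**
$$\mathbb K=N_0^{-1}\otimes\bigoplus_{i=0}^{\dim H_-}N_i .$$
By Proposition 5.3, restriction gives quasi-isomorphisms of $T/\Gamma$-equivariant dg $R$-algebras
$$\mathrm{REnd}_{X_-}(\mathbb K_-)\xleftarrow{\ \sim\ }\Lambda:=C(\mathbb K,\mathbb K)^\Gamma\xrightarrow{\ \sim\ }\mathrm{REnd}_{X_+}(\mathbb K_+).\tag{5.1}$$

The object $\mathbb K_-$ is the pullback of $\bigoplus_{i=0}^{\dim H_-}\mathcal O_{H_-}(2i)$. On a projective variety of dimension $m$, the sum of $m+1$ consecutive powers of a very ample line bundle is a generator [O1]. Since $X_-\to H_-$ is affine, $\mathbb K_-$ is a compact generator of $D_{\rm qc}(X_-)$. By (5.1), the functor
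$$\Phi=\mathrm{RHom}(\mathbb K_-,-)\otimes^L_\Lambda\mathbb K_+\colon D_{\rm qc}(X_-)\to D_{\rm qc}(X_+)$$
is fully faithful and $R$-linear, and it preserves perfect complexes. Its right adjoint is $\Psi=\mathrm{RHom}(\mathbb K_+,-)\otimes_\Lambda^L\mathbb K_-$.

The summand $i=0$ of $\mathbb K$ shows that $\Phi(\mathcal O)\cong\mathcal O$. Therefore
$$Rf_{+*}\Phi\cong\mathrm{RHom}(\Phi\mathcal O,\Phi(-))\cong Rf_{-*}.$$

For $G\in D^b(X_+)$ and every $i$, the complex $R\Gamma((\Psi G)(i))=\mathrm{RHom}(\Phi\mathcal O(-i),G)$ has bounded, finitely generated cohomology over $R$. Embed $X_-$ in a projective space over $R$. Beilinson's resolution then shows that $\Psi G\in D^b(X_-)$. So there is a semiorthogonal decomposition
$$D^b(X_+)=\langle\ker\Psi,\ \Phi D^b(X_-)\rangle .$$

Suppose $n=2k$. Then $\omega_{X_+}$ is trivial. Grothendieck duality for $f_+$ shows that $\mathrm{RHom}(G,G')=0$ implies $\mathrm{RHom}(G',G)=0$. So the decomposition is completely orthogonal. The derived category of a connected variety has no nontrivial orthogonal decomposition [Br]. Hence $\ker\Psi=0$, and $\Phi$ is an equivalence. ∎

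## 6. Zero loci and global flips

Let $R'$ be either $R/(s)$, for a nonzero $s\in R_1$, or the completion $\widehat R$ of $R$ at the vertex. In both cases the base change $\iota\colon X_{\pm,R'}\to X_\pm$ is affine and Tor-independent.

So $\iota^*\mathbb K_-$ is a compact generator, and both $\iota^*\mathbb K_\pm$ have endomorphism algebra $\Lambda\otimes^L_RR'$. The formulas above define an $R'$-linear adjoint pair $\Phi',\Psi'$ with $\Psi'\Phi'\cong\mathrm{id}$ and $\Phi'(\mathcal O)\cong\mathcal O$. They are compatible with $\Phi,\Psi$ under $\iota^*$ and $\iota_*$. They preserve perfect complexes, which are thickly generated by pullbacks. If $n=2k$, they are inverse equivalences.

For $R'=R/(s)$, all of this holds $T/\Gamma$-equivariantly, using graded modules.

### Proof of Theorem B

We use Isik's theorem [Is]. Let $\Sigma$ be the zero scheme of a regular section of a vector bundle $\mathcal E$ on a smooth variety, and let $X_0\subset\mathrm{Tot}(\mathcal E^\vee)$ be the zero fibre of the associated function. Then
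$$D^b(\Sigma)\cong D^b_{\mathbb G_m}(X_0)/\mathrm{Perf}_{\mathbb G_m}(X_0),$$
where $\mathbb G_m$ scales the fibres.

In our situation the function is $s\in R_1$ on both sides. So $X_0=X_{\pm,R/(s)}$ and $\mathbb G_m=T/\Gamma$. The functors $\Phi'$ and $\Psi'$ preserve bounded coherent complexes, since this can be tested after applying $\iota_*$. They also preserve perfect complexes.

They therefore descend to an adjoint pair on the quotient categories. Its unit is an isomorphism, and so is its counit if $n=2k$. ∎

### Proof of Theorem C

The normal bundle of the exceptional divisor $\mathrm{Fl}$ restricts to $\mathcal O(-1)$ on the fibres of both projections. It is therefore $\mathcal O(-1,-1)$.

We use Grauert's criterion [Gr, §4]. Let $E$ be a smooth compact divisor with negative normal bundle $\nu$. If $H^1(E,\nu^{-i})=H^1(E,T_E\otimes\nu^{-i})=0$ for all $i\ge1$, then a neighbourhood of $E$ is biholomorphic to a neighbourhood of the zero section of $\nu$.

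These groups vanish here by the Borel–Weil–Bott theorem. Indeed, the highest weights of the irreducible factors of $T_{\mathrm{Fl}}$ are positive roots. In type $A$, a positive root pairs with each simple coroot to at least $-1$. So these weights become dominant after twisting by $\mathcal O(i,i)$ with $i\ge1$.

By the theorem on formal functions and Grothendieck's existence theorem, $\widehat{\mathcal O}_{\bar X,b}\cong\widehat R$, and over this ring the common blow-up agrees with that of the local model. The two blow-downs are determined by the curves they contract. Hence
$$X'_\pm\times_{\bar X}\operatorname{Spec}\widehat R\cong X_{\pm,\widehat R}.$$

Let $U$ be the punctured spectrum of $\widehat R$. Formal gluing [Bh, §5] gives an equivalence of stable $\infty$-categories
$$D_{\rm qc}(X'_\pm)\simeq D_{\rm qc}(\bar X\setminus b)\times_{D_{\rm qc}(U)}D_{\rm qc}(X_{\pm,\widehat R}).$$
Over $U$, the $\widehat R$-linear functor $\Phi'$ becomes a $D_{\rm qc}(U)$-linear endofunctor of $D_{\rm qc}(U)$ that fixes $\mathcal O$. It is therefore the identity there.

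So $\Phi'$ glues with the identity of $D_{\rm qc}(\bar X\setminus b)$. The glued functor is fully faithful, and it is an equivalence if $n=2k$. It preserves perfect complexes, because perfectness is local in the fpqc topology. Since $X'_\pm$ are smooth, the theorem follows. ∎

## References

[Bh] B. Bhatt, *Algebraization and Tannaka duality*, Camb. J. Math. 4 (2016).

[BO] A. Bondal, D. Orlov, *Derived categories of coherent sheaves*, Proc. ICM 2002, vol. II.

[Br] T. Bridgeland, *Equivalences of triangulated categories and Fourier–Mukai transforms*, Bull. London Math. Soc. 31 (1999).

[CE] *Counterexamples to the inequality part of the DK conjecture in every dimension at least three*, arXiv:2612.01502.

[DHKR] W. Donovan, W. Hara, M. Kapustka, M. Rampazzo, *Window categories for a simple 9-fold flop of Grassmannian type*, arXiv:2510.06184.

[DS] W. Donovan, E. Segal, *Window shifts, flop equivalences and Grassmannian twists*, Compos. Math. 150 (2014).

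[FKMR] E. Fatighenti, M. Kapustka, G. Mongardi, M. Rampazzo, *The generalized roof F(1,2,n): Hodge structures and derived categories*, arXiv:2110.10475.

[F1] A. Fonarev, *Minimal Lefschetz decompositions of the derived categories for Grassmannians*, Izv. Math. 77 (2013).

[F2] A. Fonarev, *On a conjecture of Kuznetsov and Polishchuk*, arXiv:1505.03031.

[GGI] S. Galkin, V. Golyshev, H. Iritani, *Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures*, Duke Math. J. 165 (2016).

[Gr] H. Grauert, *Über Modifikationen und exzeptionelle analytische Mengen*, Math. Ann. 146 (1962).

[Ha] W. Hara, *Derived equivalence for the simple flop of type $G_2^\dagger$ via tilting bundles*, arXiv preprint, December 2024.

[Is] M. U. Isik, *Equivalence of the derived category of a variety with a singularity category*, Int. Math. Res. Not. (2013).

[Kan] A. Kanemitsu, *Mukai pairs and simple K-equivalence*, Math. Z. 302 (2022).

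[Kap] M. Kapranov, *On the derived categories of coherent sheaves on some homogeneous spaces*, Invent. Math. 92 (1988).

[Kaw] Y. Kawamata, *D-equivalence and K-equivalence*, J. Differential Geom. 61 (2002).

[KR1] M. Kapustka, M. Rampazzo, *Torelli problem for Calabi–Yau threefolds with GLSM description*, Commun. Number Theory Phys. 13 (2019).

[KR2] M. Kapustka, M. Rampazzo, *Mukai duality via roofs of projective bundles*, arXiv:2001.06385.

[KS] A. Kuznetsov, M. Smirnov, *On residual categories for Grassmannians*, arXiv:1802.08097.

[Ku] A. Kuznetsov, *Lefschetz decompositions and categorical resolutions of singularities*, Selecta Math. 13 (2008).

[LX1] N. C. Leung, Y. Xie, *DK conjecture for some K-inequivalences from Grassmannians*, arXiv:1911.07715.

[LX2] N. C. Leung, Y. Xie, *On derived categories of generalized Grassmannian flips*, arXiv:2309.11136.

[Mo] H. Morimura, *Derived equivalences for the flops of type $C_2$ and $A_4^G$ via mutation of semiorthogonal decomposition*, Algebr. Represent. Theory 25 (2022).

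[Na] Y. Namikawa, *Mukai flops and derived categories*, J. Reine Angew. Math. 560 (2003).

[O1] D. Orlov, *Remarks on generators and dimensions of triangulated categories*, Mosc. Math. J. 9 (2009).

[O2] D. Orlov, *Derived categories of coherent sheaves and triangulated categories of singularities*, Progr. Math. 270 (2009).

[ORSW] G. Occhetta, E. Romano, L. Solá Conde, J. Wiśniewski, *Small bandwidth $\mathbb C^*$-actions and birational geometry*, J. Algebraic Geom. 32 (2023).

[R1] M. Rampazzo, *New counterexamples to the birational Torelli theorem for Calabi–Yau manifolds*, arXiv:2211.03702.

[R2] M. Rampazzo, *Fano fibrations and DK conjecture for relative Grassmann flips*, arXiv:2403.10393.

[Se] E. Segal, *Equivalences between GIT quotients of Landau–Ginzburg B-models*, Comm. Math. Phys. 304 (2011).

[Ye] W.-K. Yeung, *Homological flips and homological flops*, arXiv preprint, 2019.
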